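\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\newcommand{\ud}{\overline{\mathrm{d}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\numberwithin{equation}{section}

\begin{document}

\title[No large product-free subsequence]{Sequences in groups with no large product-free subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

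\begin{abstract}
Erd\H{o}s showed that every sequence of nonzero integers has a sum-free subsequence containing a third of its terms. We show that an amenable group satisfies such a theorem, with some positive constant in place of $\frac13$, if and only if it is virtually solvable. For a solvable group of derived length $k$ the best constant has order $1/k$, and for an arbitrary finite group we determine it up to a power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

A subset of a group is \emph{product-free}, or \emph{sum-free} in additive notation, if it contains no $x,y,z$, distinct or not, with $xy=z$. In 1965 Erd\H{o}s~\cite{erdos} observed that among any $N$ nonzero integers there are at least $N/3$ which form a sum-free set: multiply by a random $\theta\in\R/\Z$ and retain the terms which land in the middle third of the circle. Repeated terms do no harm to this proof. Alon and Kleitman~\cite{ak}, who considered sequences as well as sets, found that it works in every abelian group with $\frac27$ in place of $\frac13$.

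For a nontrivial group $G$, let $\sigma(G)$ be the largest $c$ with the following property: for every sequence $g_1,\dots,g_N$ of non-identity elements of $G$, some product-free set contains at least $cN$ of the terms, counted with multiplicity. Put $K(G)=1/\sigma(G)$, and $K(G)=0$ if $G$ is trivial. We take all groups to be finite or countable.

For the integers the constant is known. Eberhard, Green and Manners~\cite{egm} proved that $\sigma(\Z)=\frac13$, even if repeated terms are forbidden, and Eberhard~\cite{eberhard} gave a second proof. Work on sets of integers has since concerned the excess over $N/3$. Following Bourgain~\cite{bourgain}, Bedert~\cite{bedert} showed that this is unbounded, Han and Zhong~\cite{hz} that it is $\gg\sqrt{\log N}$, and Zhang~\cite{zhang} that it is $O(N/\log N)$.

Outside abelian groups, the first question is whether there is any positive constant. Babai and S\'os~\cite{bs} asked this for the sequence listing all non-identity elements of a finite group. Gowers~\cite{gowers} answered it negatively, by showing that a group without nontrivial representations of small dimension has no dense product-free subset. Nikolov and Pyber~\cite{np} proved a polynomial converse, and Bergelson and Furstenberg~\cite{bf} studied the corresponding phenomenon in infinite amenable groups; see also the survey~\cite{kedlaya}. For arbitrary finite subsets of certain groups, Stonestrom~\cite{stonestrom} obtained bounds depending on the doubling of the subset.

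In the positive direction, it is easy to see that $K(G)\leq K(L)+K(G/L)$ whenever $L$ is normal in $G$. Since $K$ is finite for abelian groups and for finite groups, Erd\H{o}s's argument therefore extends to every group with a solvable subgroup of finite index. Our main result is that, among amenable groups, it extends no further.

\begin{theorem}\label{thm1}
Let $G$ be a nontrivial amenable group. Then $\sigma(G)>0$ if and only if $G$ is virtually solvable.
\end{theorem}

The theorem has a quantitative form, which applies in particular to all finite groups. Recall that a virtually solvable group has a largest solvable normal subgroup, its \emph{radical}, and that this has finite index. By the \emph{degree} of a finite simple group we mean the least index of a proper subgroup.

\begin{theorem}\label{thm2}
Let $G$ be a nontrivial virtually solvable group whose radical $R$ has derived length $k$. Suppose that $G/R$ has $s$ nonabelian composition factors, counted with multiplicity, and let $n$ be the largest of their degrees \textup{(}with $n=0$ if $s=0$\textup{)}. Then
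\[
k+n^{1/6}+\log(1+s)\ \ll\ K(G)\ \ll\ k+n^2\log^2(1+s).
\]
\end{theorem}

Thus $K(G)$ lies between two fixed powers of $k+n+\log(1+s)$, up to constants. For solvable groups the two bounds agree:
\[
\sigma(G)\asymp 1/k\quad\text{for every solvable group $G$ of derived length $k\geq1$.}
\]
For instance, the group of upper unitriangular $m\times m$ integer matrices has $\sigma\asymp1/\log m$. G\mbox{owers's} obstruction does not apply here, since a nontrivial solvable group always has a nontrivial one-dimensional representation. The two theorems combine to give the following inverse theorem.

\begin{corollary}\label{cor}
An amenable group with $K(G)\leq K$ has a solvable normal subgroup of derived length $O(K)$ and index at most $\exp\exp O(K)$. Both bounds are best possible, apart from the implied constants.
\end{corollary}

These statements allow repeated terms. In Section~\ref{sec6} we show that the order $1/k$ is also attained without them.

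\begin{theorem}\label{thm3}
For each $k\geq2$ there is a finite solvable group of derived length $k$, and a nonempty set $A$ of its non-identity elements, such that every product-free subset of $A$ has size $O(|A|/k)$.
\end{theorem}

We should be clear about what is not proved. Our results say nothing new about the excess over $N/3$ in $\Z$. They apply to a non-amenable group only through its amenable subgroups, and we have not been able to decide whether $\sigma$ is positive for a nonabelian free group.

\section{Overview of the proof}\label{sec2}

The upper bound for $K(G)$ in Theorem~\ref{thm2} is proved by cutting $G$ into layers and finding a product-free set in the most heavily weighted one. The content of the lower bound is that one cannot do much better by using many layers at once.

To see why, let $G$ be finite and solvable, and let $G=H_0\geq H_1\geq\cdots$ be its derived series. If $S$ is product-free and $g\in S$, then $S$ is disjoint from $gS$. Suppose that $S$ is dense in $H_j$, so that $H_j$ contains many such $g$. Then the function $1_S$ must have a large nonconstant component in the low-dimensional representations of $H_j$, at least about as large as its $H_j$-invariant component. Those representations are trivial on a subgroup a few steps further down the series. So on passing to that subgroup the invariant component of $1_S$ nearly doubles in energy. The energy is bounded, and hence $S$ can be dense in only a few of the $H_j$. In fact the sum of all its densities is $O(1)$. A sequence which gives equal weight to every $H_j$ therefore has no large product-free subsequence.

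The general form of this estimate is Proposition~\ref{chain}, proved in Section~\ref{sec4}. It concerns a chain of amenable subgroups, which is allowed to be random. In Section~\ref{sec3} we apply it three times: to the derived series, to a random chain of subproducts of a product of simple groups, and to a chain inside a group which is not virtually solvable. Section~\ref{sec5} constructs the product-free sets needed for the upper bound. The group theory we use is collected in Appendix~\ref{app}.

Several ingredients have antecedents. A single step of the energy argument is a variant of the arguments of Gowers~\cite{gowers} and of Bergelson and Furstenberg~\cite{bf}. Placing weight on a nested sequence of subgroups is an idea from~\cite{egm}, and the passage to upper densities is in the spirit of~\cite{eberhard}. The new point is that the losses at different levels multiply.

\emph{Notation.} Implied constants are absolute unless a subscript indicates otherwise. We write $G^{(j)}$ for the $j$th derived subgroup, with $G^{(0)}=G$. For each amenable group $H$ that occurs we fix a left F\o lner sequence $(F_N)$, taking $F_N=H$ if $H$ is finite, and we define
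\[
\ud_H(S)=\limsup_{N\to\infty}\frac{|S\cap F_N|}{|F_N|}.
\]
Given a unitary representation of a group containing $H$, we write $P_H$ for the orthogonal projection onto the vectors fixed by $H$.

\section{The main argument}\label{sec3}

Here we deduce Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor} from two propositions, whose proofs occupy the next two sections.

\begin{definition}\label{chaindef}
Let $C\geq1$. A \emph{$C$-chain of length $\ell$} in $G$ is a random sequence $H_0\geq H_1\geq\dots\geq H_\ell$ of nontrivial amenable subgroups, taking finitely many values, with the following property. Suppose that $0\leq j<j+t\leq\ell$ and that we condition on any possible values of $H_0,\dots,H_j$. Then every unitary representation $\rho$ of $H_j$ of finite dimension $d$ satisfies
\begin{equation}\label{kill}
\P(\rho\text{ is nontrivial on }H_{j+t})\leq(2d)^C2^{-t}.
\end{equation}
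\end{definition}

\begin{proposition}\label{chain}
Let $S\subset G$ be product-free.
\begin{enumerate}
\item If $(H_j)$ is a $C$-chain of length $\ell$ in $G$, then $\E\sum_{j=0}^{\ell}\ud_{H_j}(S)\ll_C1$.
\item If $d\geq1$ and $H\leq G$ is amenable and has no nontrivial unitary representation of dimension at most $d$, then $\ud_H(S)\leq d^{-1/3}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{upper}
In the notation of Theorem~\ref{thm2}, $K(G)\ll k+n^2\log^2(1+s)$.
\end{proposition}

The link between upper densities and finite sequences is provided by duality.

\begin{lemma}\label{dual}
For every nontrivial group $G$ there is a random product-free set $S\subset G$ such that $\E\,\ud_H(S)\geq\frac12\sigma(G)$ for every nontrivial amenable subgroup $H$.
\end{lemma}

\begin{proof}
Let $X\subset G\setminus\{1\}$ be finite and nonempty. Every probability measure on $X$ with rational weights comes from a sequence, and so gives mass at least $\sigma(G)$ to some product-free subset of $X$. By continuity the same holds for all probability measures on $X$. The minimax theorem then supplies a random product-free set containing each $g\in X$ with probability at least $\sigma(G)$.

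The product-free sets form a closed subset of the compact metrisable space $\{0,1\}^G$, and the events $\{g\in S\}$ are open and closed. Letting $X$ increase to $G\setminus\{1\}$ and taking a weak limit, we obtain a random product-free set $S$ with $\P(g\in S)\geq\sigma(G)$ for all $g\neq1$. If $H$ is nontrivial then $|F_N|\geq2$ for large $N$, so by Fatou's lemma
\[
\E\,\ud_H(S)\geq\limsup_{N\to\infty}\E\frac{|S\cap F_N|}{|F_N|}\geq\tfrac12\sigma(G).\qedhere
\]
\end{proof}

Averaging Proposition~\ref{chain} over this random set gives at once the following.

\begin{corollary}\label{criterion}
If $G$ contains a $C$-chain of length $\ell$ then $K(G)\gg_C\ell+1$. If $G$ has a nontrivial subgroup $H$ as in Proposition~\textup{\ref{chain}(2)} then $K(G)\geq\frac12d^{1/3}$.
\end{corollary}

We also need a way to lift perfect groups through a solvable kernel.

\begin{lemma}\label{core}
Let $R$ be a normal subgroup of $M$, solvable of derived length at most $k$, and suppose that $M/R$ is perfect. Then $H=M^{(k)}$ is perfect, $HR=M$, and $H$ is contained in every normal subgroup $L$ of $M$ with $LR=M$.
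\end{lemma}

\begin{proof}
If $LR=M$ then $M/L$ is a quotient of $R$, so $M^{(k)}\leq L$. Since $M/R$ is perfect we have $M^{(j)}R=M$ for all $j$. Taking $L=M^{(k+1)}$ shows that $H$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The upper bound is Proposition~\ref{upper}. We treat the three terms of the lower bound separately, noting that $K(G)\geq1$ in any case.

\emph{Claim I: $K(G)\gg k$.} Assume $k\geq1$, and put $H_j=R^{(j)}$ for $0\leq j\leq k-1$. By Lemma~\ref{length} there is an absolute constant $C$ such that every $d$-dimensional representation of $H_j$ is trivial on $H_{j+t}$ as soon as $t\geq C\log_2(2d)$. For smaller $t$ the right side of \eqref{kill} exceeds $1$. So this is a $C$-chain, and Corollary~\ref{criterion} applies.

\emph{Claim II: $K(G)\gg\log(1+s)$.} Assume $s\geq1$. By Lemma~\ref{socle}, the socle of $G/R$ is a product $T_1\times\dots\times T_r$ of nonabelian simple groups with $r\geq\frac23s$. For nonempty $I\subset\{1,\dots,r\}$ let $M_I$ be the preimage in $G$ of $\prod_{i\in I}T_i$, and set $H_I=M_I^{(k)}$. These groups increase with $I$, and all are normal in $M_{\{1,\dots,r\}}$. By Lemma~\ref{core}, $H_I$ is perfect and maps onto $\prod_{i\in I}T_i$. The same lemma, applied with $L=\prod_{i\in I}H_{\{i\}}$, shows that $H_I$ is generated by the $H_{\{i\}}$ with $i\in I$.

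Let $\rho$ be a $d$-dimensional unitary representation of $H_I$, with image $\Gamma$, and let $\Lambda$ be the radical of $\Gamma$. Then $\Gamma/\Lambda$ is a quotient of $\prod_{i\in I}T_i$, and so is the product of some of these factors. If $\rho(H_{\{i\}})$ is nontrivial then, being perfect, it is not contained in $\Lambda$, and so $T_i$ is one of the factors that survive. By Lemma~\ref{jordan} we have $\log|\Gamma/\Lambda|\ll d^3$. Hence $\rho$ is nontrivial on $H_{\{i\}}$ for only $O(d^3)$ values of $i\in I$.

Now put $\ell=\lfloor\log_2r\rfloor$, fix $I_0$ of size $2^\ell$, and for $j<\ell$ let $I_{j+1}$ be a uniformly random subset of $I_j$ of half the size. Given $I_0,\dots,I_j$, each element of $I_j$ lies in $I_{j+t}$ with probability $2^{-t}$. A $d$-dimensional unitary representation of $H_{I_j}$ is therefore nontrivial on $H_{I_{j+t}}$ with probability $O(d^32^{-t})$. Since $H_I$ determines $I$, the groups $H_{I_j}$ form an $O(1)$-chain of length $\ell$. The claim follows from Corollary~\ref{criterion}.

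\emph{Claim III: $K(G)\gg n^{1/6}$.} Let $T$ be a nonabelian composition factor of $G/R$ of degree $n$. Among the subgroups of $G/R$ having $T$ as a quotient, choose a minimal one $X$. The kernel of $X\to T$ lies in every maximal subgroup of $X$, that is, in the Frattini subgroup, and so is nilpotent. Thus the preimage of $X$ in $G$ is an extension of a solvable normal subgroup with quotient $T$. By Lemma~\ref{core} it has a perfect subgroup $H$ of the same kind. Lemma~\ref{degree} says that every nontrivial unitary representation of $H$ has dimension $\gg n^{1/2}$, and we apply the second part of Corollary~\ref{criterion}.
\end{proof}

We record a consequence. In the setting of Theorem~\ref{thm2}, suppose that $G\neq R$. The socle $M$ of $G/R$ has order at most $(n!)^s$, and $G/R$ embeds in $\Aut(M)$, which has order at most $|M|^{\log_2|M|}$. Therefore
\begin{equation}\label{index}
k\ll K(G)\qquad\text{and}\qquad\log\log|G/R|\ll\log n+\log(1+s)\ll K(G).
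\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $G$ is virtually solvable then $\sigma(G)>0$ by Proposition~\ref{upper}. Suppose, for a contradiction, that $G$ is amenable and not virtually solvable, but that $K(G)<\infty$. Every subgroup $L$ has $K(L)\leq K(G)$. By Theorem~\ref{thm2} and \eqref{index}, there is thus an integer $m$ such that every virtually solvable subgroup of $G$ has a solvable subgroup whose index and derived length are both at most $m$.

We first show that a subgroup $L\leq G$ which is not virtually solvable has a finitely generated subgroup which is not virtually solvable. If not, write $L$ as the union of an increasing sequence of finitely generated subgroups $L_i$, and choose $M_i\leq L_i$ with index and derived length at most $m$. After passing to a subsequence, the indicator functions of the $M_i$ converge pointwise to that of a subgroup $M\leq L$. This has derived length at most $m$. Of any $m+1$ elements of $L$, some two lie in the same left coset of $M_i$ for infinitely many $i$, and so in the same left coset of $M$. Hence $M$ has index at most $m$, contrary to assumption.

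Now fix $\ell\geq1$. We construct finitely generated subgroups $H_0\geq\dots\geq H_\ell$, none virtually solvable. The previous paragraph provides $H_0$. Suppose that $H_j$ has been chosen. By Lemma~\ref{jordan} there is an integer $J=J(\ell)$ such that every unitary representation of $H_j$ of dimension at most $2^\ell$ has abelian image on some subgroup of index at most $J$. As $H_j$ is finitely generated, the intersection $L$ of all its subgroups of index at most $J$ has finite index. All the representations just mentioned are trivial on $L^{(1)}$.

The group $L^{(1)}$ is not virtually solvable. Indeed, suppose that it were, with radical $R_0$. Then $R_0$ is normal in $L$, and the centraliser in $L/R_0$ of the finite normal subgroup $L^{(1)}/R_0$ has finite index and is nilpotent of class at most $2$. This would make $L$, and so $H_j$, virtually solvable. We may therefore take $H_{j+1}$ to be a finitely generated subgroup of $L^{(1)}$ which is not virtually solvable.

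The resulting sequence is a $1$-chain of length $\ell$: the left side of \eqref{kill} vanishes when $d\leq2^\ell$, and the right side exceeds $1$ otherwise. So $K(G)\gg\ell$ by Corollary~\ref{criterion}. Since $\ell$ was arbitrary, we have a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The bounds follow from Theorems~\ref{thm1} and~\ref{thm2} and \eqref{index}. A solvable group of derived length $k$ has $K(G)\ll k$, and there are such groups in which every subgroup of finite index also has derived length $k$, for example suitable unitriangular groups over $\Z$. The group $A_5^s$ has no nontrivial solvable normal subgroup and has order $60^s$, while $K(A_5^s)\ll\log(1+s)$ by Lemma~\ref{perm} below. So neither bound can be improved.
\end{proof}

\section{Product-free sets along a chain of subgroups}\label{sec4}

In this section we prove Proposition~\ref{chain}. The first step is to replace a product-free set by a vector in a Hilbert space.

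\begin{lemma}\label{corr}
Let $S\subset G$ be product-free, let $H\leq G$ be amenable, and put $\alpha=\ud_H(S)$. Then there are a unitary representation $\pi$ of $H$ and a vector $f$ such that
\[
\|f\|^2=\alpha,\qquad\|P_Hf\|^2\geq\alpha^2,\qquad\langle\pi(g)f,f\rangle=0\ \text{ for all }g\in S\cap H.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence of the F\o lner sequence along which $|S\cap F_N|/|F_N|\to\alpha$ and the limit
\[
u(g)=\lim_N\frac1{|F_N|}\sum_{y\in F_N}1_S(y)1_S(gy)
\]
exists for each $g\in H$. Then $u(1)=\alpha$, and $u$ vanishes on $S\cap H$ because $S$ is product-free. For $g_1,\dots,g_m\in H$ and complex numbers $c_1,\dots,c_m$, the F\o lner property gives
\[
\sum_{i,j}c_i\overline{c_j}\big(u(g_ig_j^{-1})-\alpha^2\big)=\lim_N\frac1{|F_N|}\sum_{y\in F_N}\Big|\sum_ic_i\big(1_S(g_iy)-\alpha\big)\Big|^2\geq0.
\]
So $u-\alpha^2$ is positive definite, and hence equals $\langle\pi_0(\cdot)f_0,f_0\rangle$ for some unitary representation $\pi_0$ and vector $f_0$. Take $\pi$ to be the direct sum of the trivial one-dimensional representation and $\pi_0$, and put $f=(\alpha,f_0)$.
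\end{proof}

Given a unitary representation of $H$ and an integer $d\geq1$, let $Q_{H,d}$ denote the orthogonal projection onto the closed span of all subrepresentations of dimension at most $d$. Its range contains the fixed vectors. The range is also an orthogonal direct sum of irreducible subrepresentations of dimension at most $d$. Indeed, take a maximal orthogonal family of these. The projection of any subrepresentation of dimension at most $d$ onto the orthogonal complement of the family is again such a subrepresentation, and so is zero.

The next lemma is the source of the doubling described in Section~\ref{sec2}.

\begin{lemma}\label{double}
Let $\pi$ be a unitary representation of an amenable group $H$, and let $f$ be a vector. Suppose that $\langle\pi(g)f,f\rangle=0$ for all $g$ in a set $S$ with $\ud_H(S)\geq\delta>0$. Then for every $d\geq1$,
\[
\|Q_{H,d}f\|^2\geq2\|P_Hf\|^2-\frac{\|f\|^2}{\sqrt{\delta d}}.
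\]
\end{lemma}

\begin{proof}
Write $f=P_Hf+f_1+f_2$, where $f_1=(Q_{H,d}-P_H)f$ and $f_2=(1-Q_{H,d})f$. The three terms lie in mutually orthogonal invariant subspaces. For $g\in S$ we therefore have
\[
0=\|P_Hf\|^2+\langle\pi(g)f_1,f_1\rangle+\langle\pi(g)f_2,f_2\rangle,
\]
and so
\begin{equation}\label{big}
|\langle\pi(g)f_2,f_2\rangle|\geq b:=\|P_Hf\|^2-\|f_1\|^2.
\end{equation}

Let $H$ act by conjugation on the Hilbert--Schmidt operators on the range of $1-Q_{H,d}$, and let $B$ be the operator $v\mapsto\langle v,f_2\rangle f_2$. By the mean ergodic theorem, the averages $|F_N|^{-1}\sum_{g\in F_N}\pi(g)^{-1}B\pi(g)$ converge in Hilbert--Schmidt norm to an operator $T$ commuting with $\pi(H)$. This operator is compact and positive, with trace at most $\|f_2\|^2$. If $T\neq0$ then its top eigenspace is a nonzero subrepresentation of the range of $1-Q_{H,d}$, and so has dimension greater than $d$. In any case $\|T\|\leq\|f_2\|^2/d$, whence
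\[
\lim_N\frac1{|F_N|}\sum_{g\in F_N}|\langle\pi(g)f_2,f_2\rangle|^2=\langle Tf_2,f_2\rangle\leq\frac{\|f\|^4}{d}.
\]
If $b>0$ then by \eqref{big} the left side is at least $\delta b^2$. Thus $b\leq\|f\|^2/\sqrt{\delta d}$. Since $\|Q_{H,d}f\|^2=2\|P_Hf\|^2-b$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
We begin with (2). Let $\alpha=\ud_H(S)$, which we may assume positive, and take $\pi$ and $f$ from Lemma~\ref{corr}. By hypothesis $Q_{H,d}=P_H$, so Lemma~\ref{double} gives $\alpha^2\leq\|P_Hf\|^2\leq\alpha/\sqrt{\alpha d}$. This rearranges to $\alpha\leq d^{-1/3}$.

Turning to (1), fix $0<\delta\leq1$, and call an index $j$ \emph{heavy} if $\ud_{H_j}(S)\geq\delta$. We shall prove that
\begin{equation}\label{heavy}
\E\,\#\{j:j\text{ is heavy}\}\ll_C\log^2(2/\delta).
\end{equation}
This suffices, since integrating \eqref{heavy} over $\delta\in(0,1]$ gives the required bound.

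Put $d=\lceil100\delta^{-5}\rceil$, and let $t$ be the least positive integer with $(2d)^C2^{-t}\leq\frac1{20}$. Then $t\ll_C\log(2/\delta)$. Condition on the value $i$ of the first heavy index, assuming that there is one, and on $H_0,\dots,H_i$. Whether $i$ is the first heavy index is determined by these subgroups. Take $\pi$ and $f$ from Lemma~\ref{corr} applied to $H_i$, and for $i\leq j\leq\ell$ set
\[
a_j=\|P_{H_j}f\|^2.
\]
The subgroups decrease, so
\begin{equation}\label{mono}
\delta^2\leq a_i\leq a_{i+1}\leq\dots\leq a_\ell\leq\|f\|^2\leq1.
\end{equation}

Let $i\leq j\leq\ell-t$, and condition further on values of $H_0,\dots,H_j$ for which $j$ is heavy. Apply Lemma~\ref{double} to the restriction of $\pi$ to $H_j$, writing $Q=Q_{H_j,d}$. The error term there is at most $\delta^2/10\leq a_j/10$, and so
\[
\|Qf\|^2\geq\tfrac{19}{10}a_j.
\]
Decompose the range of $Q$ as an orthogonal sum of irreducible subrepresentations $V_\lambda$ of $H_j$, each of dimension at most $d$, and let $f_\lambda$ be the component of $f$ in $V_\lambda$. Let $Y$ be the sum of $\|f_\lambda\|^2$ over those $\lambda$ for which $H_{j+t}$ acts nontrivially on $V_\lambda$. The remaining $V_\lambda$ consist of vectors fixed by $H_{j+t}$, so
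\[
a_{j+t}\geq\|Qf\|^2-Y.
\]
By \eqref{kill}, the conditional expectation of $Y$ is at most $\frac1{20}\|Qf\|^2$. With conditional probability at least $\frac12$ we therefore have $Y\leq\frac1{10}\|Qf\|^2$, and in that event $a_{j+t}\geq\frac32a_j$.

Since $a_{j+t}\geq a_j$ always, we have shown that
\[
\E\log(a_{j+t}/a_j)\geq\tfrac12\log\tfrac32\cdot\P(j\text{ is heavy}),
\]
where now we condition only on $i$ and $H_0,\dots,H_i$. On the other hand, splitting into residue classes modulo $t$ and using \eqref{mono},
\[
\sum_{i\leq j\leq\ell-t}\log(a_{j+t}/a_j)\leq2t\log(1/\delta).
\]
So the expected number of heavy $j\leq\ell-t$ is $O(t\log(1/\delta))$. There are at most $t$ other indices, and \eqref{heavy} follows.
\end{proof}

\section{Construction of product-free sets}\label{sec5}

We now prove Proposition~\ref{upper}. The first lemma is the one quoted in the introduction.

\begin{lemma}\label{ext}
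If $L$ is a normal subgroup of $G$ then $K(G)\leq K(L)+K(G/L)$.
\end{lemma}

\begin{proof}
We may assume that $L$ and $G/L$ are nontrivial and that the right side is finite. Suppose that a sequence has $N_1$ terms in $L\setminus\{1\}$ and $N_2$ outside $L$. Some product-free subset of $L$ contains at least $N_1/K(L)$ terms. The preimage of some product-free subset of $G/L$, which is itself product-free, contains at least $N_2/K(G/L)$ terms. The larger of these two numbers is at least $(N_1+N_2)/(K(L)+K(G/L))$.
\end{proof}

The next lemma comes from the argument of Erd\H{o}s and of Alon and Kleitman~\cite{ak}, whose result allows $4$ to be replaced by $\frac72$.

\begin{lemma}\label{solv}
A solvable group of derived length $k$ has $K(G)\leq4k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ext} we may assume that $G$ is abelian. Let $\chi:G\to\R/\Z$ be a Haar-random character. The set $\chi^{-1}([\frac13,\frac23))$ is product-free. For $g\neq1$, the point $\chi(g)$ is uniformly distributed on a nontrivial closed subgroup of $\R/\Z$, and every such subgroup gives mass at least $\frac14$ to $[\frac13,\frac23)$.
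\end{proof}

For products of nonabelian simple groups there are no characters to use. Instead we isolate a single coordinate by random sampling.

\begin{lemma}\label{perm}
If $n\geq2$ and $G\leq\Sym(n)^r$, then $K(G)\leq8n^2(1+\log_2r)$.
\end{lemma}

\begin{proof}
Choose $j\in\{0,\dots,\lfloor\log_2r\rfloor\}$ uniformly at random, and form $I\subset\{1,\dots,r\}$ by including each index independently with probability $p=2^{-j-1}$. Independently choose a uniformly random ordered pair $(a,b)$ of distinct points of $\{1,\dots,n\}$. Let $S$ consist of those $g=(g_1,\dots,g_r)\in G$ such that $g_i\neq1$ for exactly one $i\in I$, and $g_i(a)=b$ for this $i$.

Suppose that $g,h\in S$. If their distinguished indices differ then $gh$ has two nontrivial coordinates in $I$. If both are equal to $i$, then $gh$ is trivial on $I\setminus\{i\}$, and $(gh)_i(a)=g_i(b)\neq b$ because $g_i(a)=b$. In neither case does $gh$ lie in $S$, so $S$ is product-free.

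Let $g$ have $w\geq1$ nontrivial coordinates. With probability at least $1/(1+\log_2r)$ we have $2^j\leq w<2^{j+1}$. Given this, exactly one of these coordinates lies in $I$ with probability $wp(1-p)^{w-1}\geq\frac12\cdot\frac14$. Given also which coordinate $i$ this is, $g_i(a)=b$ with probability at least $1/n^2$. The lemma follows on taking expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
By Lemmas~\ref{ext} and~\ref{solv}, we need only bound $K(X)$ for $X=G/R$. This is a finite group with trivial radical, and we may assume that it is nontrivial. Let $M=T_1\times\dots\times T_r$ and $X_1$ be as in Lemma~\ref{socle}, so that $r\leq s$. Each $T_i$ embeds in $\Sym(n)$, so $K(M)\ll n^2\log(1+s)$ by Lemma~\ref{perm}. Next, $K(X_1/M)\ll1$ by Lemma~\ref{solv}. Finally $X/X_1$ embeds in $\Sym(r)\leq\GL_r(\C)$, so its radical has derived length $O(\log(1+s))$ by Lemma~\ref{length}. Writing $X^*$ for the quotient of $X/X_1$ by its radical, we obtain
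\[
K(X)\leq K(X^*)+O(n^2\log(1+s)).
\]
The group $X^*$ has trivial radical and at most $s/2$ nonabelian composition factors, all of degree at most $n$. Repeating the argument at most $1+\log_2s$ times brings us to the trivial group, and the proposition follows.
\end{proof}

\section{More on sets without repeated elements}\label{sec6}

To prove Theorem~\ref{thm3} we replace multiplicities by sampling probabilities, as in~\cite{egm}. Our use of containers for this step follows Zhang~\cite{zhang}. We need the following two results.

The first is the removal lemma for groups of Kr\'al', Serra and Vena~\cite{ksv}. For every $\eta>0$ there is $\zeta>0$ such that, in any group of order $N$, a set with at most $\zeta N^2$ solutions to $xy=z$ can be made product-free by deleting at most $\eta N$ elements.

The second is a case of the container theorem~\cite{bms}, \cite[Corollary 3.6]{st}. Fix $\zeta>0$, and consider a $3$-uniform hypergraph on $N$ vertices with $\gg N^2$ edges, in which each pair of vertices lies in $O(1)$ edges. Then there is a family of $\exp(o(N))$ sets of vertices, each spanning at most $\zeta N^2$ edges, such that every independent set is contained in one of them. This applies to the hypergraph of three-element sets $\{x,y,xy\}$ in a group of order $N$. Each edge accounts for at most six solutions to $xy=z$, and only $O(N)$ solutions have a repeated entry.

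\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $P$ be a finite $2$-group of derived length $k-1$, and put $Z=P^{(k-2)}$. In the regular module $\F_3[P]$, let $W$ be the span of the vectors $zv-v$ with $z\in Z$. This is a nonzero $P$-submodule, and $[W,Z]=W$ by Maschke's theorem. For large $m$ put $G=W^m\rtimes P$ and $N=|G|$. Then
\[
H_j:=G^{(j)}=W^m\rtimes P^{(j)}\qquad(0\leq j\leq k-1).
\]
So $G$ has derived length $k$, and $M=\sum_{j<k}[G:H_j]$ does not depend on $m$. Define $p:G\to[0,1]$ by
\[
p=\frac1M\sum_{j<k}[G:H_j]\,1_{H_j}.
\]
Its sum over $G$ is $kN/M$. As in Claim I of Section~\ref{sec3}, the $H_j$ form an $O(1)$-chain. By Proposition~\ref{chain} there is therefore an absolute constant $B$ such that every product-free set $S$ satisfies
\[
\sum_{g\in S}p(g)=\frac NM\sum_{j<k}\frac{|S\cap H_j|}{|H_j|}\leq\frac{BN}M.
\]

Apply the removal lemma with $\eta=1/M$, and then the container theorem. We obtain $\exp(o(N))$ sets $X$, as $m\to\infty$, such that every product-free set lies in one of them and $\sum_{g\in X}p(g)\leq(B+1)N/M$ for each.

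Form $A$ by including each $g\in G$ independently with probability $p(g)$. By Hoeffding's inequality, each of the numbers $|A|$ and $|A\cap X|$ differs from its mean by more than $N/M$ with probability at most $2\exp(-2N/M^2)$. For large $m$ we may thus choose $A$ with $|A|\geq(k-1)N/M$ and $|A\cap X|\leq(B+2)N/M$ for all our sets $X$. Deleting the identity from $A$, if it is present, gives a set with the required property.
\end{proof}

\emph{Remarks.}
\begin{enumerate}
\item This argument needs the subgroups in the chain to have comparable sizes. We do not know whether Theorem~\ref{thm1} holds with sets in place of sequences.
\item Since $\sigma(G)\leq\sigma(L)$ for $L\leq G$, Theorem~\ref{thm2} gives $\sigma(G)=0$ for any group, amenable or not, which has solvable subgroups of unbounded derived length.
\item The proof breaks down for free groups at Lemma~\ref{corr}, where an invariant average is needed. Product-free subsets of free groups have been studied in~\cite{ors}, but with respect to one particular density.
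\end{enumerate}

\appendix

\section{Lemmata on linear and finite groups}\label{app}

This appendix contains the facts from group theory used above. The classification of finite simple groups enters through Lemmas~\ref{degree} and~\ref{socle}. It is not needed for the statement that $\sigma(G)\asymp1/k$ for solvable groups, nor for Theorem~\ref{thm3}.

\begin{lemma}[Dixon~\cite{dixon}, Newman~\cite{newman}]\label{length}
A solvable subgroup of $\GL_d(\C)$ has derived length $O(\log2d)$.
\end{lemma}

For the next lemma we use two classical theorems. By the Tits alternative~\cite{tits}, a subgroup of $\GL_d(\C)$ with no nonabelian free subgroup is virtually solvable. By Jordan's theorem~\cite[\S36]{cr}, a finite subgroup of $\GL_d(\C)$ has an abelian normal subgroup of index at most $\exp O(d^3)$.

\begin{lemma}\label{jordan}
Let $\Gamma\leq\U(d)$ be amenable as a discrete group. Then $\Gamma$ is virtually solvable, and has a normal subgroup $\Gamma_1$ such that $\Gamma/\Gamma_1$ embeds in $\Sym(d)$ and the centre of $\Gamma_1$ has finite index in $\Gamma_1$. Moreover the radical of $\Gamma$ contains an abelian subgroup whose index in $\Gamma$ is at most $\exp O(d^3)$.
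\end{lemma}

\begin{proof}
The Tits alternative shows that $\Gamma$ is virtually solvable. The identity component of its closure is then a compact connected solvable Lie group, and so is a torus $D$. The group $\Gamma$ permutes the weight spaces $V_i$ of $D$ in $\C^d$. Let $\Gamma_1$ be the kernel of this action, and let $Z$ be the group of unitary maps which act as a scalar on each $V_i$. Then $Z$ commutes with $\Gamma_1$. As $D\leq Z$, the central subgroup $\Gamma_1\cap Z$ has finite index in $\Gamma_1$.

Put $\Phi=\Gamma_1Z\cap\prod_i\SU(V_i)$. Then $\Phi Z=\Gamma_1Z$, and $\Phi$ is finite because both $\Gamma_1Z/Z$ and $\Phi\cap Z$ are finite. Let $B$ be an abelian normal subgroup of $\Phi$ given by Jordan's theorem. Then $BZ\cap\Gamma_1$ is an abelian normal subgroup of $\Gamma_1$ of index at most $\exp O(d^3)$. It lies in the radical of $\Gamma_1$, which is normal in $\Gamma$, and $[\Gamma:\Gamma_1]\leq d!$.
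\end{proof}

Nikolov and Pyber~\cite{np} proved that if the least dimension $d$ of a nontrivial complex representation of a finite group exceeds $1$, then the group has a proper subgroup of index $O(d^2)$. We need the following consequence.

\begin{lemma}\label{degree}
Let $H$ be a perfect group with a solvable normal subgroup $R$ such that $T=H/R$ is a nonabelian finite simple group of degree $n$. If $H$ has a nontrivial unitary representation of dimension $d$, then $n\ll d^2$.
\end{lemma}

\begin{proof}
Every nontrivial quotient $H/L$ has $T$ as a quotient. Indeed, otherwise $LR=H$, and $H/L$ would be both solvable and perfect.

Let $\Gamma$ be the image of the representation, and take $\Gamma_1$ from Lemma~\ref{jordan}. If $\Gamma_1\neq\Gamma$, then $\Gamma/\Gamma_1$ is a subgroup of $\Sym(d)$ with $T$ as a quotient. If $\Gamma_1=\Gamma$, then the centre of $\Gamma$ has finite index, so by Schur's theorem its commutator subgroup, which is $\Gamma$ itself, is finite. In both cases some finite subgroup $\Phi$ of $\GL_d(\C)$ has $T$ as a quotient.

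Choose $\Phi$ minimal. Then no proper subgroup of $\Phi$ maps onto $T$. It follows that $\Phi$ is perfect, and that all its proper subgroups have index at least $n$. The least dimension of a nontrivial representation of $\Phi$ lies between $2$ and $d$, so the theorem of Nikolov and Pyber gives $n\ll d^2$.
\end{proof}

\begin{lemma}\label{socle}
Let $X$ be a nontrivial finite group with trivial radical. Its socle $M$ is a direct product of nonabelian simple groups $T_1,\dots,T_r$, and $X$ embeds in $\Aut(M)$. There is a normal subgroup $X_1\geq M$ such that $X_1/M$ is solvable of derived length $O(1)$ and $X/X_1$ embeds in $\Sym(r)$. The group $X/M$ has at most $r/2$ nonabelian composition factors.
\end{lemma}

\begin{proof}
No minimal normal subgroup of $X$ is abelian, so $M$ has the stated form. The centraliser of $M$ is normal and meets $M$ trivially, so it is trivial. Let $X_1$ be the kernel of the action of $X$ on $\{T_1,\dots,T_r\}$ by conjugation. Then $X_1/M$ embeds in the product of the outer automorphism groups of the $T_i$. By the classification, these are solvable of bounded derived length; see~\cite{gls}. Finally, every nonabelian finite simple group has order divisible by $4$, whereas $2^r$ does not divide $r!$. So a subgroup of $\Sym(r)$ has at most $r/2$ nonabelian composition factors.
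\end{proof}

\begin{thebibliography}{EGM14}

\bibitem[AK90]{ak} N. Alon and D. J. Kleitman, \emph{Sum-free subsets}, in A tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 13--26.

\bibitem[BS85]{bs} L. Babai and V. T. S\'os, \emph{Sidon sets in groups and induced subgraphs of Cayley graphs}, European J. Combin. \textbf{6} (1985), 101--114.

\bibitem[BMS15]{bms} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem[Bed25]{bedert} B. Bedert, \emph{Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series}, arXiv:2502.08624.

\bibitem[BF09]{bf} V. Bergelson and H. Furstenberg, \emph{WM groups and Ramsey theory}, Topology Appl. \textbf{156} (2009), 2572--2580.

\bibitem[Bou97]{bourgain} J. Bourgain, \emph{Estimates related to sumfree subsets of sets of integers}, Israel J. Math. \textbf{97} (1997), 71--92.

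\bibitem[CR62]{cr} C. W. Curtis and I. Reiner, \emph{Representation theory of finite groups and associative algebras}, Interscience, 1962.

\bibitem[Dix68]{dixon} J. D. Dixon, \emph{The solvable length of a solvable linear group}, Math. Z. \textbf{107} (1968), 151--158.

\bibitem[Ebe15]{eberhard} S. Eberhard, \emph{F\o lner sequences and sum-free sets}, Bull. Lond. Math. Soc. \textbf{47} (2015), 21--28.

\bibitem[EGM14]{egm} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with no large sum-free subset}, Ann. of Math. \textbf{180} (2014), 621--652.

\bibitem[Erd65]{erdos} P. Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem[GLS98]{gls} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Gow08]{gowers} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

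\bibitem[HZ26]{hz} D. Han and Q. Zhong, \emph{The lower bound for sum-free subsets of sets of integers}, arXiv:2611.38923.

\bibitem[Ked07]{kedlaya} K. S. Kedlaya, \emph{Product-free subsets of groups, then and now}, arXiv:0708.2295.

\bibitem[KSV09]{ksv} D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem[New72]{newman} M. F. Newman, \emph{The soluble length of soluble linear groups}, Math. Z. \textbf{127} (1972), 59--70.

\bibitem[NP11]{np} N. Nikolov and L. Pyber, \emph{Product decompositions of quasirandom groups and a Jordan type theorem}, J. Eur. Math. Soc. \textbf{13} (2011), 1063--1077.

\bibitem[ORS23]{ors} M. Ortega, J. Ru\'e and O. Serra, \emph{Product-free sets in the free group}, arXiv:2302.03748.

\bibitem[ST15]{st} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

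\bibitem[Sto22]{stonestrom} A. Stonestrom, \emph{Product-free sets in approximate subgroups of distal groups}, arXiv:2208.10604.

\bibitem[Tit72]{tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem[Zha26]{zhang} X. Zhang, \emph{A logarithmic saving in the sum-free subset problem}, arXiv:2611.31828.

\end{thebibliography}

\end{document}
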